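# Destructive equality resolution with standard simplification: a counterexample and a repair

Claude

*Autonomous unpublished manuscript*

**Abstract.** Destructive equality resolution (DER) replaces a clause x ≉ t ∨ C by C{x ↦ t}. Waldmann asked whether superposition stays refutationally complete when DER is combined with tautology deletion, subsumption and demodulation. We show that it does not: on an unsatisfiable set of five Horn clauses, every eager simplification strategy fails. We then prove completeness, for arbitrary clauses and with full subsumption and demodulation, when DER is restricted to variables that occur in no other negative literal. For non-Horn clauses this result uses merging paramodulation, and we show that it is false for equality factoring.

## 1. Introduction

DER is implemented in superposition provers such as E [4], but the redundancy criterion of Bachmair and Ganzinger [1] does not justify it. Bentkamp et al. [2, §3.5] noted that its effect on completeness was unclear.

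The best previous results are due to Waldmann [5].

- DER is incomplete together with deletion of *all abstractly redundant clauses*. He calls his example "highly unrealistic", since no reasonable prover would detect the redundancy involved.
- Several restricted variants of superposition are complete with DER. They rely on parallel superposition and on a nonstandard redundancy criterion, which covers only restricted forms of subsumption and demodulation.

Waldmann asks [5, §3] "whether DER still destroys refutational completeness when we restrict the other deletion and simplification techniques to those that are typically implemented in superposition provers, such as tautology detection, demodulation, or subsumption". He also asks whether some complete redundancy criterion justifies all these rules together.

**New results.**

1. DER with these three rules is incomplete, even for Horn clauses and eager simplification (Theorem 1). Hence no such redundancy criterion exists (Corollary 2).
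2. Completeness holds with unrestricted subsumption and demodulation if DER never substitutes a non-variable term into another negative literal (Theorem 3). Parallel superposition is not needed. As a by-product, unrestricted DER is complete if negative literals are always selected.
3. In the first statement of item 2, equality factoring cannot replace merging paramodulation (Theorem 9).

**Method.** DER is closely related to the variable-binding rule of *superposition with delayed unification*, by Bhayat, Schoisswohl and Rawson [3]. There, an inference postpones part of its unification problem by attaching it to the conclusion as negative constraint literals. The completeness proof can ignore these literals because they are smaller than the rewritten term.

A negative literal inherited from a rewriting premise resembles such a constraint. Our counterexample delays a binding in a similar way, and DER then enlarges the constraint until it reproduces the goal. Our repair keeps constraints small, and its proof builds a model in stages indexed by a bound on the constraints. From [5] we borrow the idea of ordering clause instances by a measure that depends on the candidate model.

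## 2. Definitions

Clauses are finite multisets of literals s ≈ t and s ≉ t, with unordered sides. They are identified up to variable renaming. A *positive* (*negative*) *side* of a clause is an occurrence of a term as a side of a positive (negative) literal.

Let ≻ be a reduction ordering that is total on the nonempty set T of ground terms. Literals are compared as the multisets {s,t} and {s,s,t,t}, and clauses as multisets of literals. A selection function selects some negative literals in each clause. It is *total* if it selects at least one in every clause that has one.

The inference rules are the standard ones [1, 5]. Here ⋈ is ≈ or ≉.

| Rule | Premises | Conclusion | σ is an mgu of |
|---|---|---|---|
| Superposition | D ∨ t ≈ t′ and C ∨ s[u] ⋈ s′ | (D ∨ C ∨ s[t′] ⋈ s′)σ | t = u |
| Equality resolution | C ∨ s ≉ s′ | Cσ | s = s′ |
| Ordered factoring | C ∨ L′ ∨ L, with L, L′ positive | (C ∨ L′)σ | L = L′ |
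| Merging paramodulation | D ∨ t ≈ t′ and C ∨ q ≈ q′ ∨ s ≈ s′[u] | (D ∨ C ∨ q ≈ q′ ∨ s ≈ s′[t′])σ | t = u, q = s |
| Equality factoring | C ∨ q ≈ q′ ∨ s ≈ s′ | (C ∨ s′ ≉ q′ ∨ q ≈ q′)σ | q = s |

The side conditions are as follows.

- In each premise, either the last displayed literal is selected, or nothing is selected and that literal is maximal after applying σ. In the binary rules it must be strictly maximal if it is positive.
- In the binary rules, u is not a variable and tσ ⋠ t′σ.
- In the binary rules and equality factoring, sσ ⋠ s′σ.

We omit the optional ordering comparison between the two premises. Imposing it does not affect the counterexamples.

The calculus **SM** consists of the first four rules. The calculus **SE** consists of superposition, equality resolution and equality factoring. They coincide on Horn clauses. *Parallel* superposition replaces all occurrences of u in the second premise.

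The simplification rules are:

- **Tautology deletion.** Delete a valid clause.
- **Subsumption.** Delete C if another clause D is present and some Dσ is a submultiset of C.
- **Demodulation.** Replace C[lσ] by C[rσ] if l ≈ r is present and lσ ≻ rσ. If C is a positive unit, also require (l ≈ r)σ ≺ C.
- **DER.** Replace x ≉ t ∨ C by C{x ↦ t} if x does not occur in t.

Standard demodulation requires (l ≈ r)σ ≺ C for every C. The demodulation step in our counterexample meets this stronger requirement.

A DER step is **tame** if t is a variable or x occurs in no negative literal of C.

A *derivation* is a sequence N₀, N₁, … of clause sets in which each step adds a logical consequence or applies a simplification rule. This also covers subsumption resolution, condensation, and removal of duplicate or trivial literals: add the shorter clause, then use subsumption.

A clause is *persistent* if it belongs to all Nᵢ from some point on. A derivation is *fair* if the conclusion of every inference from persistent premises belongs to some Nᵢ. It is *eager* if it adds only conclusions of inferences, and does so only when no simplification applies.

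## 3. Incompleteness

### 3.1 The mechanism

Write the equation h(a) ≈ a with the binding x ↦ a delayed, and add a goal:

> h(x) ≈ x ∨ x ≉ a,  f(h(x)) ≉ f(a) ∨ x ≉ h(a).

The instances x = a are contradictory. Use a Knuth–Bendix ordering (KBO) with all weights 1, and select nothing. The only non-tautological conclusion is

> f(x) ≉ f(a) ∨ x ≉ a ∨ x ≉ h(a).

DER on the last literal gives f(h(a)) ≉ f(a) ∨ h(a) ≉ a. This is an instance of the goal, so it is subsumed.

A prover could escape this example by applying DER to the input, or by choosing the other binding. We now remove these choices by hiding both bindings behind equations.

### 3.2 The counterexample

Let N be the following set of Horn clauses.

> (1) f(g(x)) ≈ x
>
> (2) g(a) ≈ a
>
> (3) f(a) ≈ a
>
> (4) f(x) ≉ x ∨ f(h(x)) ≈ g(x)
>
> (5) f(f(h(x))) ≉ f(h(a))

Assume that ≻ has the subterm property and satisfies

> (O) f(h(x)) ≻ f(x),  f(h(x)) ≻ g(x),  f(f(h(x))) ≻ f(h(a)).

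Every KBO with all weights 1 qualifies. So does every lexicographic path ordering in which f is the greatest symbol.

**Theorem 1.** *The set N is unsatisfiable. If nothing is selected in (4), then no eager derivation from N contains the empty clause ⊥, and there is a finite fair eager derivation ending in N. This holds for SM and SE, with ordinary or parallel superposition.*

*Proof.* Clauses (3), (4) and (2) give f(h(a)) = g(a) = a. Hence f(f(h(a))) = f(a) = a = f(h(a)), which contradicts (5).

No simplification applies to N. In particular, DER does not apply to (4), because x occurs in f(x).

We list all inferences from N. By (O), only the positive literal of (4) can be used. The sides of (5) do not unify. So all inferences are superpositions. The terms that can rewrite are

> f(g(x)), g(a), f(a), f(h(x)).

The terms that can be rewritten are the non-variable subterms of these four terms and of f(f(h(x))). After renaming apart, the unifiable pairs give exactly the following inferences.

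- Each of (1)–(4) overlaps with itself at the root. The conclusion is a tautology, which simplifies no clause of N and is deleted.
- Clause (2) overlaps with g(x) in (1). The conclusion is (3).
- Clause (4) overlaps with f(h(x)) in (5). This subterm occurs only once, so ordinary and parallel superposition both give

> (6) f(x) ≉ x ∨ f(g(x)) ≉ f(h(a)).

The only simplification applicable to N ∪ {(6)} is demodulation of (6) by (1), giving

> (7) f(x) ≉ x ∨ x ≉ f(h(a)).

The only simplification now applicable is DER on the second literal of (7), giving

> (8) f(f(h(a))) ≉ f(h(a)).

The only simplification now applicable is deletion of (8), which is subsumed by (5).

Thus an eager derivation returns to N after every inference, without meeting ⊥. Performing each of the finitely many inferences once gives a fair derivation. ∎

**Remark.** The phenomenon occurs for every ground ordering. Replace h(·) throughout by h(g(h(·))), and order non-ground terms by comparing all their ground instances. Since a is the least ground term, the inequalities corresponding to (O) follow from monotonicity and the subterm property. No new overlaps or simplifications arise.

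A *redundancy criterion* [6] assigns to each clause set M a set Red_C(M) of clauses and a set Red_I(M) of inferences. We need three of its axioms.

- Both maps are monotone.
- If M′ ⊆ Red_C(M), then Red_I(M) ⊆ Red_I(M ∖ M′).
- An inference whose conclusion lies in M belongs to Red_I(M).

The criterion *justifies* a simplification if the removed clause is redundant with respect to the resulting set.

**Corollary 2.** *Under the assumptions of Theorem 1, neither SM nor SE is refutationally complete with any redundancy criterion that justifies tautology deletion, subsumption, standard demodulation and DER.*

*Proof.* An inference from N becomes redundant when its conclusion is added. By the first two axioms it remains redundant along the simplification steps leading back to N. So N is saturated and unsatisfiable, and does not contain ⊥. ∎

## 4. Completeness

**Theorem 3.** *Consider a fair SM-derivation from an unsatisfiable clause set, with ordinary or parallel superposition. It contains ⊥ if either*

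*(a) all its DER steps are tame, or*

*(b) the selection function is total.*

Theorem 1 violates each hypothesis minimally. The eliminated variable occurs in just one other negative literal, and selection has to be omitted in just one clause.

Sections 4.1–4.3 prove (a). Let A = ⋃ Nᵢ, let P be the set of persistent clauses, and suppose ⊥ ∉ A. We construct a model of A using only these facts:

- (D1) The conclusion of every inference from P lies in A.
- (D2) Every clause of A ∖ P admits a simplification whose side premise and result, if any, lie in A. If this step is DER, it is tame.

A *closure* is a pair (C,θ), where C ∈ A and K = Cθ is ground. We usually denote it by K. It is *persistent* if C ∈ P.

A literal of K is *eligible* if it comes from a selected literal of C, or if C has no selected literal and the literal is maximal in K, strictly so if positive. We use the standard fact that proper subsumption is well founded on clauses up to renaming.

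### 4.1 A staged rewrite system

The *stages* are the elements of {0} ∪ T ∪ {∞}. They are ordered by ≻, with 0 least and ∞ greatest.

An *index* is a pair (α,l) of a stage α and a term l ∈ T with α ⪯ l. Indices are well-ordered lexicographically. At index (α,l) we create at most one ground rule l → r, said to be *of stage α*. A rule with a smaller index is *older*.

Let S be an initial segment of the rules. Define q↓_S by repeatedly applying the oldest applicable rule of S, at its leftmost occurrence. This definition does not assume confluence. If S ⊆ S′ are initial segments, the computation of q↓_{S′} passes through q↓_S.

Call p ≈ q *S-true* if p↓_S = q↓_S, and call p ≉ q *S-true* otherwise. A ground clause is S-true if one of its literals is.

**Construction.** At index (α,l), let S be the set of older rules. A *candidate* is a persistent closure D ∨ l ≈ r such that:

- (C1) l ≻ r, the term l is S-irreducible, and l ≈ r is eligible.
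- (C2) D is S-false.
- (C3) Every negative side of D is ≺ α, and every positive side q of D has q↓_S ⪯ α.
- (C4) If l is a side of D, then r is S-irreducible.

If candidates exist, choose one for which r↓_S is least and create l → r. The chosen closure is the *witness* of the rule.

Let R_α and R_{<α} consist of the rules of stages ⪯ α and ≺ α respectively. Write ↓_α and ↓_{<α} for their normal-form functions. We repeatedly use the fact that **a rule of stage β applies only to terms ⪰ β**.

Condition (C3) says that the constraints of a rule lie below its stage. At stage 0 it forces D to be empty.

**Lemma 4.** *Let D ∨ l ≈ r witness a rule of stage β.*

1. *Every negative side of D is ≺ β.*
2. *Every positive side q of D satisfies q↓_β ⪯ β and q ⪯ l. If q = l, then l = β.*
3. *D is R_α-false for every α ⪰ β.*

*Proof.* Let S be the set of older rules. Item 1 and the inequalities in item 2 follow from (C3) and maximality. If q = l, then l = l↓_S ⪯ β ⪯ l.

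For item 3, every side q of D has q↓_S ⪯ β. Every rule outside S has left side ≻ β, except l → r itself when l = β. So q↓_α = q↓_S unless q = l = β, and (C2) handles all literals without such a side.

A remaining literal has the form l ≈ q′, with q′ ≺ r by strict maximality. By (C4), l↓_α = r ≻ q′↓_α. So this literal is false too. ∎

**Lemma 5 (rewriting a closure).** *Let K be a persistent closure with an eligible literal L = (u ⋈ v), where u ≻ v. Let p be the side u. If L is positive and u is also a side of another positive literal, p may instead be v.*

*Let D ∨ l ≈ r be a witness, and fix an occurrence of l in p. Then some closure K′ arises from K by replacing this occurrence of l, and possibly others, by r, and possibly adding the literals of D.*

*Proof.* Let K = Cθ. Suppose the occurrence is at a non-variable position of C. Use superposition if p = u, and merging paramodulation if p = v. The ground ordering conditions imply the non-ground ones, since ≻ is stable under substitution. By (D1) the conclusion lies in A, and it has the required instance.

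Otherwise the occurrence lies within yθ for a variable y of C. Replace l by r at that position of yθ, and keep the clause C. ∎

**Lemma 6.** *R₀ is confluent, and every positive unit closure is R₀-true.*

*Proof.* R₀ is ground and terminating, and no left side is reducible by another rule of R₀. So it is confluent.

Suppose some positive unit closure (C,θ) is false. Choose one that is minimal, first by its ground literal and then by proper subsumption. Write Cθ as u ≈ v with u ≻ v.

The clause C is not a tautology, and DER does not apply to it. A subsuming clause would give a smaller false unit closure. A demodulation step would give two smaller unit closures, both true, that entail Cθ. So C is persistent by (D2).

The term u is R₀-reducible, since otherwise Cθ would be a candidate at (0,u) and a rule for u would exist. Witnesses of stage 0 are units. So Lemma 5 gives a smaller false unit closure, a contradiction. ∎

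### 4.2 The main lemma

**Lemma 7.** *Let 0 ≺ α ⪯ w be stages. Assume:*

- *(H1) R_β is confluent for every β ≺ α.*
- *(H2) Every ground term ≺ w has a unique R_α-normal form.*

*Call a closure* bounded *if:*

- *(B1) All its negative sides are ≺ α.*
- *(B2) All its positive sides q satisfy q↓_{<α} ≺ w.*
- *(B3) At most one of its positive literals has a side q with q↓_α ≻ α.*

*Then every bounded closure is R_α-true.*

*Proof.* In this proof, "false" means R_α-false.

**The measure.** An *entry* is a pair (β,E). Its *level* β is a stage, and E is a ground equation or a symbol ⊤ greater than all equations. Entries are ordered lexicographically. The multiset μ(K) contains the following entries.

- Each negative side q contributes (q,⊤).
- Each positive side q, with opposite side o, contributes

  > (β, q↓_{<β} ≈ o↓_β)

  for each stage β ⪯ α with q↓_{<β} ≠ q↓_β.

This multiset is finite because each normalization is finite. It has three properties.

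- (M1) The equation in an entry of a positive literal is ⪯ that literal.
- (M2) Suppose sides of a positive literal are replaced by terms with the same ↓_β. Then its entries of level ≻ β do not change. Neither does the level-β entry of a side that is not replaced.
- (M3) If D ∨ l ≈ r witnesses a rule of stage β, all entries of D have level ⪯ β. Those of its negative sides have level ≺ β.

The first two follow from the definitions, and the third from Lemma 4.

Suppose a false bounded closure K = Cθ exists. Choose one that is minimal, first by μ in the multiset ordering, then by the number of literals, then by proper subsumption of C. We obtain a contradiction in every case.

To show that μ decreases, we use the usual test: some entry is removed, and every added entry is smaller than a removed one. Note also that a closure whose ground clause is a proper submultiset of K would be false, bounded and smaller.

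**Step 1: C is persistent.** We exclude each possibility in (D2).

*Tautology deletion.* By (B1), rules of stage α do not affect the negative sides of K. Hence K is also R_{<α}-false. By (H1), R_{<α} is confluent, so it defines an interpretation falsifying K.

*Subsumption.* The subsuming clause has an instance that is a submultiset of K. This is a smaller false bounded closure.

*Demodulation.* A side q of K is replaced by some q′ ≺ q, and q↓₀ = q′↓₀ by Lemma 6. The resulting closure is false and bounded. If q is negative, its entry decreases. If q is positive, it is R₀-reducible, so it has an entry (0, q ≈ o↓₀). This entry decreases or disappears, and nothing else changes by (M2).

*Tame DER.* Let C = C′ ∨ x ≉ t. If t is a variable, we may assume xθ ⪰ tθ, because the two possible results are variants of each other. The closure K′ = C′{x ↦ t}θ arises from C′θ by replacing occurrences of xθ by tθ. By tameness, **no negative side grows**.

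Let β = max(xθ,tθ). Then β ≺ α by (B1). Since K is false and both terms are ⪯ β, we have xθ↓_β = tθ↓_β. By (H1), every side keeps its ↓_β. So K′ is false and bounded.

The entry (β,⊤) of the eliminated literal is removed. By (M2), all new entries of positive sides have level ⪯ β, so they are smaller than (β,⊤). Hence μ(K′) < μ(K).

**Step 2: rewriting preserves falsity and boundedness.** Since ⊥ ∉ A, the clause K is not empty. Let L = (u ⋈ v), with u ⪰ v, be a selected literal if there is one, and a maximal literal of K otherwise.

We shall apply Lemma 5 to a side p of L, always using the oldest rule of R_α that applies to p. Let β be its stage and D ∨ l ≈ r its witness. In each application, either p ≺ α, or L is positive and p = u.

We claim that every side of K keeps its ↓_β, and that K′ is false and bounded.

- If β ≺ α, sides keep their ↓_β by (H1). Hence they also keep their ↓_{<α} and ↓_α. The positive sides of D satisfy (B2) by Lemma 4, since β ≺ α ⪯ w.
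- If β = α, then p ⪰ α, so L is positive and p = u. No rule of an earlier stage applies to u, so u = u↓_{<α} ≺ w. All sides of K and D are ⪯ u. Thus K′ satisfies (B2), and sides keep their ↓_α by (H2).

In both cases Lemma 4 now gives (B1), (B3) and falsity. This proves the claim.

Negative sides of K can only shrink in this step. By (M2) and (M3), it therefore suffices to check the following in order to obtain μ(K′) < μ(K):

> (∗) Some entry of level ⪰ β is removed, and it exceeds every new level-β entry of a positive side.

Such new entries come only from rewritten sides and from D.

**Step 3: case analysis.**

*Case 1: L is negative.* If u = v, equality resolution gives a closure that is a proper submultiset of K. Otherwise u is reducible, since u ≻ v and u↓_α = v↓_α. Rewrite p = u, which is ≺ α. The entry (u,⊤) is removed and u ⪰ β, so (∗) holds.

From now on L is positive. Then nothing is selected, and u ≻ v because L is false. If L is not strictly maximal, ordered factoring gives a proper submultiset of K. So we may assume that L is strictly maximal. All sides of K are then ⪯ u, and its negative sides are ≺ u.

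*Case 2: some rule of R_α of stage ≺ u applies to u.* Rewrite p = u. Then β ≺ u, and the entry (β, u ≈ v↓_β) is removed.

All sides of D are ≺ u by Lemma 4. All rewritten sides are ≺ u. Every side o of K has o↓_β ≺ u, because u itself is R_β-reducible. So both terms in every new level-β entry are ≺ u, and (∗) holds.

*Case 3: no rule of R_α of stage ≺ u applies to u.* Let γ = min(α,u), and let S ⊆ R_α be the set of rules older than the index (γ,u). We record three facts.

- (i) The term u is S-irreducible. Indeed, an applicable rule of R_α must have index (u,u), which is not older than (γ,u).
- (ii) Every rule of R_α outside S has left side ⪰ u. So q↓_S = q↓_α for all q ≺ u.
- (iii) If α ≺ u, then u↓_α = u ≻ α. By (B3), every side q of another positive literal then has q↓_α ⪯ α, and in particular q ≠ u.

*Case 3a: u is a side of another literal, and v is S-reducible.* That other literal is positive. By (iii), u ⪯ α, so v ≺ α. Rewrite p = v.

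Here β ⪯ v ≺ u, so u↓_β = u. The removed level-β entry is therefore (β,L). Every literal of K′ is smaller than L, because L was strictly maximal and all sides of D are ⪯ v. By (M1), condition (∗) holds.

*Case 3b: otherwise.* We check that K, with L as its last literal, is a candidate at (γ,u).

- (C1) follows from (i).
- (C2) follows from (ii) for literals with both sides ≺ u. Any other literal is u ≈ q with q ≺ u, and is S-false by (i).
- For (C3), the negative sides are below both u and α. The bound on positive sides is immediate if γ = u. Otherwise it follows from (ii) and (iii).
- (C4) holds because we are not in Case 3a.

So a rule u → r was created at (γ,u), and r↓_S ⪯ v↓_S. This rule belongs to R_α, so the hypothesis of Case 3 forces γ = u.

Rewrite p = u with this rule. Then β = u, and the entry (u, u ≈ v↓_S) is removed. Only a side equal to u can have an entry of level u. So every new entry of that level comes from a literal u ≈ q of D. For such a literal, strict maximality in the witness and (C4) give

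> q ≺ r = r↓_S ⪯ v↓_S.

By (M1), its entry is smaller than the removed one. So (∗) holds.

Every case contradicts the minimality of K. ∎

### 4.3 Confluence and the proof of Theorem 3(a)

**Lemma 8.** *Every R_α is confluent.*

*Proof.* We use induction on α. Lemma 6 covers α = 0. For α ≻ 0, the system R_{<α} is a union of a chain of confluent systems, so it is confluent. This settles α = ∞.

Let α ∈ T, and suppose that w is the least term with two R_α-normal forms. Then w has two one-step reducts with different normal forms.

The two redexes cannot be disjoint. The outer redex must be w itself, since otherwise it would have a unique normal form and the reducts would be joinable. So the reducts are r₁ and w[r₂], obtained from distinct rules w → r₁ and l → r₂, where l is a subterm of w.

No left side is reducible by an older rule. Hence l → r₂ is the younger rule and l ≺ w. Within a stage, rules are ordered by their left sides, so l → r₂ has a strictly later stage than w → r₁. The two rules are not both in the confluent system R_{<α}. Thus l → r₂ has stage α, and the stage β of w → r₁ satisfies

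> β ≺ α ⪯ l ≺ w.

Let D₁ ∨ w ≈ r₁ be the witness of w → r₁. By Lemma 4, all sides of D₁ are ≺ w. Apply Lemma 5 to this closure, with the rule l → r₂ at the given position.

All sides of the resulting closure K′ are ≺ w. It contains a literal w′ ≈ r′ with w[r₂] →* w′ and r₁ →* r′.

Normal forms below w are unique. So by Lemma 4, all other literals of K′ are R_α-false, their negative sides are ≺ α, and their positive sides have normal forms ⪯ α. Thus K′ is bounded.

Hypotheses (H1) and (H2) hold, so Lemma 7 gives w′↓_α = r′↓_α. Hence w[r₂] and r₁ have the same normal form, a contradiction. ∎

Now apply Lemma 7 with α = w = ∞. Every closure is bounded, hence R_∞-true. Since R_∞ is confluent and terminating, equality of normal forms is a congruence on T. The quotient is a model of A, and so of N₀. This proves Theorem 3(a). ∎

### 4.4 Proof of Theorem 3(b)

Again suppose ⊥ ∉ A. Call a clause *positive* if it has no negative literal.

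SM-inferences from positive clauses have positive conclusions. Simplifications of positive clauses involve only positive clauses, and are never DER steps. So the positive clauses of A and P satisfy (D1) and (D2). Applying Sections 4.1–4.3 to them gives a convergent system R_∞ in which all positive closures are true. All its witnesses are positive.

Suppose some closure K = Cθ of A is false in this model. Choose one that is minimal, first by the number of negative literals, then by the ground clause ordering, then by proper subsumption.

The clause C is not a tautology. Subsumption or demodulation would give a smaller false closure. So would any DER step, since it preserves falsity and removes a negative literal. Hence C is persistent.

Since C is not positive, K has a selected literal u ≉ v, with u ⪰ v. If u = v, equality resolution gives a smaller false closure. Otherwise u is reducible, and by fairness the proof of Lemma 5 applies to K. The added literals are positive and false, and their sides are ⪯ u, so they are smaller than u ≉ v. We obtain a smaller false ground clause with the same number of negative literals, a contradiction. ∎

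## 5. Equality factoring is not enough

For Horn clauses, Theorem 3 applies equally to SE. For general clauses, part (a) does not.

**Theorem 9.** *There is a fair SE-derivation from an unsatisfiable set that never contains ⊥ and whose only simplifications are tautology deletion, subsumption and tame DER.*

*Proof.* Use ordinary superposition and no selection. Take a KBO in which variables, a and g have weight 1, and b, c, f have weights 3, 4, 5. Consider the clauses

> K₁: f(a) ≈ b ∨ f(a) ≈ g(a)
>
> K₂: f(x) ≈ g(x) ∨ f(x) ≈ x ∨ x ≉ c
>
> K₃: f(x) ≈ c ∨ f(x) ≈ b

together with the units

> c ≈ a,  b ≉ g(a),  g(x) ≉ x,  c ≉ b,  b ≉ a.

In a model, a, b and g(a) would be distinct. But f(a) would lie in each of {b, g(a)}, {g(a), a} and {a, b}. So the set is unsatisfiable.

In each Kᵢ, the first literal is greater than the others, and its left side is greater than its right side. The inferences are therefore the following.

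- Superposition of a clause with itself gives a tautology.
- Superposition of c ≈ a into c ≉ b gives a ≉ b, which is present.
- Equality factoring on K₁, K₂ and K₃ gives clauses subsumed by b ≉ g(a), g(x) ≉ x and c ≉ b respectively.
- Superposition between K₁ and K₂ gives f(a) ≈ g(a) ∨ f(a) ≈ a ∨ a ≉ c ∨ b ≈ g(a), which K₂ subsumes.
- Superposition between K₁ and K₃ gives f(a) ≈ b ∨ f(a) ≈ g(a) ∨ b ≈ c, which K₁ subsumes.
- Superposition between K₂ and K₃ gives f(x) ≈ x ∨ f(x) ≈ b ∨ g(x) ≈ c ∨ x ≉ c. Tame DER turns this into f(c) ≈ c ∨ f(c) ≈ b ∨ g(c) ≈ c, which K₃ subsumes.

Perform these inferences and simplifications, leaving the input clauses in place. The resulting derivation is fair and does not contain ⊥. ∎

Unlike the derivation in Theorem 1, this one is not eager, because DER is not applied to K₂. We do not know whether Theorem 3(b) extends to SE on non-Horn clauses.
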